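# Purifying GHZ States after the Noise with Adaptive Checks and Quantum LDPC Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

Distributed quantum computers consume high-fidelity GHZ states, which must be purified from noisy ones. Rengaswamy, Raveendran, Raina and Vasić used quantum low-density parity-check (QLDPC) codes to purify three-qubit GHZ states in which two qubits are depolarized with probability $p$. At yield $0.118$, their simulations show a threshold $p\approx0.107$, an input fidelity of $0.7974$. We prove that a yield above $0.120$ is achievable for every $p\le 0.15$, an input fidelity of $0.7225$. Unlike theirs, our protocol needs no access to the qubits before the noise, but it uses two-way classical communication. At $p=0.15$, multipartite hashing yields nothing and a round of recurrence followed by hashing yields $0.075$. Our yield can be attained with QLDPC codes, constant quantum depth, linear-time decoding and exponentially small error. For any number of parties, we also improve strictly on hashing whenever the noise is nonzero and hashing has positive yield.

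## 1 Introduction

When an error-correcting code is spread over several processors, its checks can be measured with shared GHZ states [2]. The yield of purification, the number of good states produced per noisy state, then sets the cost of each check.

Rengaswamy et al. [1] proposed QLDPC codes for this task. In their Protocol II, Alice prepares $n$ GHZ states and measures code stabilizers on her own qubits and on Bob's. Only afterwards does she send Bob and Charlie their qubits through depolarizing channels. The early measurement amounts to encoding before the noise. It is unavailable if the states come from an uncontrolled source or have already decohered in memory.

Our goal is to raise the threshold of [1] while acting only on the noisy states. This is also the setting of the hashing protocols with which [1] compares its result.

## 2 Main Results and Discussion

### 2.1 Purifying Three-Qubit GHZ States

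We keep the noise model of [1] and its assumption of perfect local operations. We also follow [1] in calling $(1-p)^2$ the input fidelity; the exact overlap with the GHZ state is larger by $p^2/9$. Theorem 4 gives the last row below.

| Protocol | Acts only after the noise | Threshold $p$ at yield 0.118 | $(1-p)^2$ | Yield at $p=0.15$ |
|---|---|---|---|---|
| Protocol II of [1] | no | $\approx0.107$ | $0.7974$ | above threshold |
| Hashing [6, 7] | yes | $\approx0.115$ | $\approx0.78$ | $0$ |
| Recurrence [4], then hashing | yes | $\approx0.13$ | $\approx0.76$ | $0.075$ |
| Four-qubit code, then hashing | yes | $\approx0.13$ | $\approx0.76$ | $0.083$ |
| **This work** | yes | $\mathbf{\ge0.15}$ | $\mathbf{\le0.7225}$ | $\mathbf{>0.120}$ |

The three middle rows are our evaluations of known techniques on this state (Remark 5). None of our numbers comes from simulation.

The protocol uses two features of three-party states. First, one GHZ state checks Bob's and Charlie's bit flips simultaneously, so a bit of that information costs half a GHZ state. Second, if only Bob's bit flip is in doubt, he can leave the copy. Alice and Charlie then purify the remaining Bell pair, paying for each check with a Bell pair, which is worth half a GHZ state.

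### 2.2 QLDPC Codes and Larger GHZ States

Theorem 6 attains yield $0.120$ with the output stored in QLDPC codes and decoded iteratively in linear time. Theorem 7 gives a closed-form yield for $\ell$-qubit GHZ states that strictly exceeds the hashing yield.

### 2.3 Discussion and Connections to Existing GHZ Purification Protocols

1. Maneva and Smolin [5] extended hashing [3] to GHZ states. Chen and Lo [6] and Hostens, Dehaene and De Moor [7] improved its yield. Lemma 2 below is the breeding form of the bound in [7]. Ho and Chau [8] used repetition codes to improve the threshold at vanishing yield.

2. We borrow several ideas from Bell pair purification. Vollbrecht and Verstraete [9] learn some parities and then measure out ambiguous pairs. Hostens et al. [10] split blocks adaptively, and the four-qubit code appears in [5, 11]. See [12] for recent bipartite rates.

3. Deng [13] proposed recycling rejected GHZ copies as Bell pairs in recurrence protocols. We use that idea inside an asymptotic protocol. Our contribution is the decision tree that combines these tools for three parties, and the yield it achieves.

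4. The general entanglement-combing bound of Salek and Winter [14] is negative for our state at $p=0.15$. Wang et al. [15] optimize small circuits rather than asymptotic yield. The scheme of Mahaffey et al. [16], like that of [1], measures stabilizers before the noise. We know of no published protocol acting after the noise that reaches our yield.

5. Our record concerns purification of given noisy states. If Alice may encode before the noise, the task becomes channel coding. She can then reach the rate $1-h(p)-p\log_2 3$ of [3], which equals $0.118$ at $p\approx0.1585$, and two-way communication does better still [12]. We do not improve those rates, and they do not apply once the noise has acted (see Remark 8). Our results are also asymptotic, whereas [1] treats codes of about a thousand qubits.

## 3 Notation and Background

Let Alice share $\ell$-qubit states with $m=\ell-1$ recipients. The GHZ basis is
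$$|x,z\rangle=\tfrac1{\sqrt2}\big(|0\rangle|x\rangle+(-1)^z|1\rangle|x+\mathbf 1\rangle\big),\qquad x\in\mathbb F_2^m,\quad z\in\mathbb F_2 .$$
We call $(x,z)$ the *label* of a copy, $x$ its *amplitude* and $z$ its *phase*. A copy with label zero is *perfect*. Bell pairs are the case $m=1$. For $m=2$ we write the amplitudes as $0$, $B=(1,0)$, $C=(0,1)$ and $D=(1,1)$.

Each recipient's qubit suffers $X$, $Y$ or $Z$ with probability $p/3$ each. Put $q=2p/3$. The bits of $x$ are then independent and equal $1$ with probability $q$. If $x\neq0$, the phase is uniform. If $x=0$, the phase equals $1$ with probability
$$\zeta=\tfrac12\Big[1-\Big(\tfrac{1-2q}{1-q}\Big)^m\Big].$$

Let $R_\ell(p)$ be the supremum of the ratios $k/n$ at which local operations and classical communication turn $n$ such copies into $k$ perfect ones, with total fidelity tending to $1$. With $h$ the binary entropy, the hashing protocols of [6, 7] give
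$$R_{\rm hash}=1-H(z|x)-h(q)=(1-q)^m\nu-h(q),\qquad \nu=1-h(\zeta).$$

For positive weights we define
$$\Phi(w_1,\dots,w_k)=\sum_i w_i\log_2\frac{\sum_j w_j}{w_i},\qquad \Psi(w_1,\dots,w_k)=\sum_i w_i-\Phi(w_1,\dots,w_k).$$
Thus $\Phi$ is the probability of an event times the entropy conditioned on it. We write $w^{\times k}$ for an argument repeated $k$ times.

The following standard rules can be read off the definition of $|x,z\rangle$.

**Lemma 1.**

(a) If every party applies the CNOT circuit $|t\rangle\mapsto|Tt\rangle$ to $k$ copies, the list of amplitudes is multiplied by $T$ and the list of phases by $(T^{-1})^{\mathsf T}$.

(b) If all parties measure a copy in the $Z$ basis, they learn its amplitude. In the $X$ basis they learn its phase. Either measurement consumes the copy.

(c) For $m=2$, Bob can *leave* a copy: he measures $X$, and Alice applies $Z$ if he obtains $-1$. Alice and Charlie then hold a Bell pair with label $(x_C,z)$. Charlie can leave in the same way.

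(d) Local Pauli operators make a copy with known label perfect. A perfect Alice–Bob pair and a perfect Alice–Charlie pair give one perfect GHZ state by teleportation.

## 4 Revisiting Hashing and Breeding

We first find the price, in perfect states, of learning a label without consuming its copy.

**Lemma 2.** Consider $N$ independent, identically distributed blocks of copies, each with a public variable $Y$. Let $S$ be the amplitude of a designated copy in a block, and let $\epsilon>0$. The parties can learn all $N$ values of $S$, with vanishing error and without changing any label, by consuming $N(\pi+\epsilon)$ perfect states. Here
$$\pi=\max_{W}\frac{H(S\mid S\bmod W,\;Y)}{\dim W},$$
and $W$ ranges over the nonzero subspaces of $\mathbb F_2^m$. The same holds for a phase $z$, with $\pi=H(z|Y)$. Moreover:

(a) $\pi\le\max_j H(S_j|Y)$.

(b) If $m=2$, $Y$ is constant and $\Pr(D)\le\Pr(B)=\Pr(C)\le\frac14$, then $\pi=H(S)/2$.

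*Proof.* Choose a uniformly random subset of the blocks. Apply CNOTs from their designated copies to a perfect copy, and measure that copy in the $Z$ basis. By Lemma 1, this reveals the sum of their amplitudes and changes no data label. Repeat $N(\pi+\epsilon)$ times. Then look for the unique sequence that is jointly typical with $Y^N$ and matches all outcomes.

Suppose the entrywise differences between a wrong sequence and the true one span $W$. A random subset sum of these differences is uniform on $W$, so the wrong sequence passes each check with probability $2^{-\dim W}$. There are at most $2^{N(H(S|S\bmod W,Y)+\epsilon/2)}$ typical sequences of this kind. A union bound over them and over $W$ shows that the error vanishes. For phases, reverse the CNOTs and measure $X$.

For (a), some $\dim W$ coordinates determine an element of $W$. Together with $S\bmod W$, these coordinates determine $S$.

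For (b), the choice $W=\mathbb F_2^2$ gives $H(S)/2$. If $W$ is a line, then $S\bmod W$ is one of $S_B$, $S_C$ and $S_B+S_C$. Each of these equals $1$ with probability between $\Pr(B)+\Pr(D)$ and $\frac12$. Its entropy is therefore at least $H(S_B)=H(S_C)\ge H(S)/2$, so $H(S\mid S\bmod W)\le H(S)/2$. ∎

From now on, *learning* a label means sorting the blocks by what is publicly known and applying Lemma 2. The next lemma removes the need for an initial supply of perfect states.

**Lemma 3.** Suppose $R_\ell(p)>0$. Consider a finite procedure on blocks of $b$ copies, built from Lemmas 1 and 2. Suppose that, after paying all prices, it produces on average $G>0$ perfect GHZ states per block. For $\ell=3$, it may also use Bell pairs, with a net production of $E>0$ Alice–Bob pairs and $E$ Alice–Charlie pairs; otherwise set $E=0$. Then $R_\ell(p)\ge(G+E)/b$.

*Proof.* Run the procedure on $N$ blocks. Compare it with an ideal run in which every learned value is correct. In the ideal run, blocks with the same history are independent and have the corresponding conditional law. Their number is within $\epsilon N$ of its mean with probability tending to $1$. By Lemma 2, the two runs agree with probability tending to $1$.

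A run borrows $O(N)$ perfect states of each kind. It returns them with a surplus that is within $O(\epsilon N)$ of $GN$ GHZ states and $EN$ pairs of each type. Prepare the borrowed stock once from $O(N)$ noisy copies, using $R_\ell(p)>0$ and Lemma 1(c). Reuse it for $L$ runs, and convert the surplus pairs by Lemma 1(d).

The yield is $(G+E)/b-O(\epsilon+1/L)$, and the total error vanishes as $N\to\infty$ for fixed $L$ and $\epsilon$. Now let $L\to\infty$ and $\epsilon\to0$. ∎

## 5 Distillation of GHZ States

### 5.1 The Protocol

Let $\ell=3$. Take a block of four copies with labels $e_i=(x_i,z_i)$, and put
$$(u_x,u_z)=u=e_1+e_2,\qquad (v_x,v_z)=v=e_1+e_3 .$$
Apply Lemma 1(a), where $T$ has rows $1111,0001,1010,1100$. Then $(T^{-1})^{\mathsf T}$ has rows $1110,1111,1100,1010$, so the new copies have labels
$$K_1=\Big(\sum_i x_i,\ z_1+z_2+z_3\Big),\quad K_2=\Big(x_4,\ \sum_i z_i\Big),\quad L_1=(v_x,u_z),\quad L_2=(u_x,v_z).$$

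**Algorithm 1.** Measure $K_2$ in the $X$ basis. If $\sum z_i=0$, also measure $K_1$ in the $Z$ basis. Then follow the applicable case. To *output* a copy means to correct its known label and keep it. Everything not output is discarded.

**Case I: $\sum z_i=0$ and $\sum x_i=0$.** Learn $u_x$.

- If $u_x=0$, learn $v_x$ and then both phases. Output $L_1$ and $L_2$.
- If $u_x\in\{B,C\}$, measure $L_1$ in the $X$ basis. If $u_z=0$, learn $v_z$ and output $L_2$.

**Case II: $\sum z_i=0$ and $\sum x_i=B$.** (For $C$, exchange Bob and Charlie.) Bob leaves $L_1$ and $L_2$. Alice and Charlie learn $u_z$.

- If $u_z=0$, they learn the remaining labels and output both pairs.
- If $u_z=1$, they measure $L_2$ in the $Z$ basis. If its amplitude is $0$, they learn the amplitude of $L_1$ and output that pair.

**Case III: $\sum z_i=1$.** Measure $L_1$ in the $X$ basis to obtain $z_1+z_2$. A CNOT turns $K_1$ and $L_2$ into copies with labels $(x_3+x_4,\,z_1+z_2+z_3)$ and $(x_1+x_2,\,z_2)$. Remove the known term $z_1+z_2$ from the first label. Exactly one of $\{1,2\}$ and $\{3,4\}$ has even phase sum; keep the corresponding copy.

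Group the kept copies in twos, with labels $(x',z')$ and $(x'',z'')$. A CNOT gives
$$M_1=(x'+x'',\,z''),\qquad M_2=(x',\,z'+z'').$$
Learn $x'+x''$.

- If it is $0$, learn $x'$ and then both phases. Output $M_1$ and $M_2$.
- If it is $B$, Bob leaves $M_2$ (for $C$, Charlie leaves). Learn the label of that pair and output it. If $z'+z''=0$, also learn $z''$ and output $M_1$.
- If it is $D$, measure $M_2$ in the $X$ basis. If $z'+z''=0$, learn $z''$ and output $M_1$.

### 5.2 Yield of the Protocol

**Theorem 4.** For every $p\le0.15$, $R_3(p)>0.1202$.

*Proof.* Bob and Charlie can add depolarizing noise locally, so it suffices to treat $p=0.15$. The label distribution is then
$$a=P(0,0)=0.725,\quad b=P(0,1)=0.085,\quad c=P(B,z)=P(C,z)=0.045,\quad d=P(D,z)=0.005 .$$

All weights below are exact. Entries in the gain columns are rounded, each with error below $10^{-5}$. The four GHZ amplitude distributions that get learned satisfy the hypothesis of Lemma 2(b), as their displayed weights show.

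**Case I.** The labels have the form $(e,\,e+u,\,e+v,\,e+u+v)$. So $(u,v)$ has weight
$$Q_P(u,v)=\sum_e P(e)P(e+u)P(e+v)P(e+u+v).\tag{1}$$
This depends only on the span of $u$ and $v$.

| Span generated by | Formula | Weight |
|---|---|---|
| zero | $a^4+b^4+4c^4+2d^4$ | $w_0=0.276350245$ |
| $(0,1)$ | $2(a^2b^2+2c^4+d^4)$ | $w_1=0.007611685$ |
| one $(B,z)$ or $(C,z)$ | $2c^2(a^2+b^2+2d^2)$ | $w_2=0.002158245$ |
| one $(D,z)$ | $2d^2(a^2+b^2)+4c^4$ | $w_3=0.000043045$ |
| $(0,1)$ and either $(B,0)$ or $(C,0)$ | $4c^2(ab+d^2)$ | $w_4=0.000499365$ |
| $(0,1)$ and $(D,0)$ | $4(abd^2+c^4)$ | $w_5=0.000022565$ |
| any other plane | $4c^2d(a+b)$ | $w_6=0.000032805$ |

Summing over phases, the weight of $(u_x,v_x)$ is

- $\alpha=w_0+3w_1=0.2991853$ if both vanish;
- $\beta=2(w_2+w_4)=0.00531522$ if they span $\{0,B\}$ or $\{0,C\}$;
- $\delta=2(w_3+w_5)=4w_6=0.00013122$ otherwise.

The net number of GHZ states per block is the sum of the following gains.

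| Step | Expression | Gain |
|---|---|---|
| learn $u_x$ | $-\frac12\Phi\big(\alpha+2\beta+\delta,\,(2\beta+2\delta)^{\times2},\,4\delta\big)$ | $-0.07169$ |
| $u_x=0$: learn $v_x$ | $-\frac12\Phi(\alpha,\beta^{\times2},\delta)$ | $-0.03954$ |
| $u_x=0$: learn phases | $-\Phi(w_0,w_1^{\times3})-2\Phi(w_2^{\times2},w_4^{\times2})-\Phi(w_3^{\times2},w_5^{\times2})$ | $-0.17090$ |
| $u_x=0$: output | $2(\alpha+2\beta+\delta)$ | $0.61989$ |
| $u_x\in\{B,C\}$, $u_z=0$ | $2\Psi(2w_2+2w_6,\,2w_4+2w_6)$ | $0.00313$ |
| **Total** | | $G_{\rm I}=0.34089$ |

**Case II.** After Bob leaves, $u$ and $v$ are reduced to labels of the form $(x_C,z)$. Define
$$P_\pm(x_C,z)=\sum_{x_B}(\pm1)^{x_B}P(x_B,x_C,z).$$
In the order $(0,0),(0,1),(1,0),(1,1)$, these are
$$P_+=(0.77,\,0.13,\,0.05,\,0.05),\qquad P_-=(0.68,\,0.04,\,0.04,\,0.04).$$
Bob's four bits have odd sum and the reduced labels sum to zero. Hence $(u,v)$ has weight $\frac12(Q_{P_+}-Q_{P_-})$, with $Q$ as in (1). This equals

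- $y_0=0.06900354$ if $u=v=0$;
- $y_1=0.00928386$ if they span the line through $(0,1)$;
- $y_2=0.0007821$ if they span another line;
- $y_3=0.00041346$ if they span the plane.

The events $u_z=0$ and $u_z=1$ have weights $0.08224272$ and $0.02178576$. All prices are paid in Alice–Charlie pairs, by Lemma 2 with $m=1$.

| Step | Expression | Gain |
|---|---|---|
| learn $u_z$ | $-\Phi(0.08224272,\,0.02178576)$ | $-0.07702$ |
| $u_z=0$: learn the rest | $-\Phi(y_0,y_1,y_2^{\times4},y_3^{\times2})$ | $-0.07402$ |
| $u_z=0$: output | $2(0.08224272)$ | $0.16449$ |
| $u=(0,1)$ | $\Psi(2y_1,2y_3)$ | $0.01446$ |
| **Total** | | $E_{\rm II}=0.02791$ |

The outcome $\sum x_i=C$ gives the same number of Alice–Bob pairs.

**Case III.** The two halves of a block are independent. A kept copy therefore has law $\sigma/s$, where $\sigma(x,z)=\sum_{t}P(t,z)P(t+x,z)$ and $s=0.7048$ is its total weight.

| $x$ | $0$ | $B$ or $C$ | $D$ |
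|---|---|---|---|
| $\sigma(x,0)$ | $0.5297$ | $0.0657$ | $0.0113$ |
| $\sigma(x,1)$ | $0.0113$ | $0.0081$ | $0.0049$ |
| sum $\sigma_x$ | $0.541$ | $0.0738$ | $0.0162$ |

This case occurs with probability $2s(1-s)$, so there are $s(1-s)$ groups of two per block. We compute with the weights $\sigma\otimes\sigma$, whose total is $s^2$, and multiply by $(1-s)/s$ at the end.

Given $x'+x''=B$, the event $z'=z''=z$ has weight $2\sigma(0,z)\sigma(B,z)$ when $x'_C=0$, and $2\sigma(C,z)\sigma(D,z)$ when $x'_C=1$. Given $x'+x''=D$, it has weight $2\sigma(0,z)\sigma(D,z)+2\sigma(B,z)\sigma(C,z)$. The GHZ gains are as follows.

| Step | Expression | Gain |
|---|---|---|
| learn $x'+x''$ | $-\frac12\Phi(0.30383632,\,0.08224272^{\times2},\,0.02842128)$ | $-0.37978$ |
| sum $0$: learn $x'$ | $-\frac12\Phi(\sigma_0^2,\sigma_B^2,\sigma_C^2,\sigma_D^2)$ | $-0.04083$ |
| sum $0$: learn phases | $-2\sum_x\sigma_x\,\Phi(\sigma(x,0),\sigma(x,1))$ | $-0.09703$ |
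| sum $0$: output | $2(0.30383632)$ | $0.60767$ |
| sum $B$ or $C$ | $2\Psi(0.06960258,\,0.00018306)+2\Psi(0.00148482,\,0.00007938)$ | $0.13813$ |
| sum $D$ | $\Psi(0.0206042,\,0.00024196)$ | $0.01894$ |
| **Total** | | $G_{\rm III}=0.24710$ |

When the sum is $B$, the pair left in $M_2$ has label $(x'_C,\,z'+z'')$. Learning this label and outputting the pair gains
$$E_{\rm III}=\Psi(0.06978564,\,0.01006596,\,0.0015642,\,0.00082692)=0.02077$$
Alice–Charlie pairs. The sum $C$ gains as many Alice–Bob pairs.

**Total.** Since $(1-s)/s=0.41884\ldots$, we obtain
$$G=G_{\rm I}+\tfrac{1-s}{s}G_{\rm III}>0.4443,\qquad E=E_{\rm II}+\tfrac{1-s}{s}E_{\rm III}>0.0365 .$$

It remains to check the hypothesis $R_3(0.15)>0$ of Lemma 3. One phase check on two noisy copies produces $\sigma/s$ with probability $s$. Maneva–Smolin hashing [5] has yield $1-\max_jH(x_j)-H(z)$, which on that state is $1-h(0.09/s)-h(0.0324/s)>0.17$. Lemma 3 now gives
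$$R_3(0.15)\ge(G+E)/4>0.1202 .\qquad∎$$

**Remark 5.** The same weights give the comparisons of Section 2.1. At $p=0.15$, $R_{\rm hash}=-0.051$. One phase recurrence followed by the hashing of [7] yields
$$\tfrac12\Big[s-\tfrac12\Phi(\sigma_0,\sigma_B,\sigma_C,\sigma_D)-\sum_x\Phi(\sigma(x,0),\sigma(x,1))\Big]=0.075 .$$
An amplitude recurrence gives $0.067$ instead, and two alternating rounds give about $0.065$. Keeping only Case I and hashing all its labels gives $0.083$. The Bell pairs account for $E/4\approx0.009$ of our yield.

### 5.3 Realization with QLDPC Codes

We use the following result of Leverrier and Zémor [17]. For every $\epsilon>0$, there are $\kappa>0$ and an infinite family of CSS QLDPC codes of rate at least $1-\epsilon$ with the following property. At length $N$, an iterative decoder corrects every $X$ or $Z$ error of weight at most $\kappa N$, up to stabilizers, in time $O(N)$. A standard concatenation combines these codes with Theorem 4.

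**Theorem 6.** Let $p\le0.15$. For infinitely many $n$, there is a protocol that turns $n$ noisy copies into at least $0.120\,n$ logical GHZ states of QLDPC codes, with total infidelity $e^{-\Omega(n)}$. It uses constant quantum depth, a constant number of communication rounds and $O(n)$ classical time.

*Proof.* Take codes of rate at least $0.9995$, with check matrices $H_X,H_Z$ and constant $\kappa$. By Theorem 4, fix one finite protocol that maps $n_0$ copies to $k_0\ge0.1201\,n_0$ copies with fidelity at least $1-\kappa/2$. Follow it by a uniformly random GHZ stabilizer on each output. The output is then diagonal in the GHZ basis, and all its labels vanish with probability at least $1-\kappa/2$.

Run $N$ instances in parallel, so that $n=n_0N$. By Hoeffding's inequality, at most $\kappa N$ instances have a nonzero label, except with probability $e^{-\Omega(N)}$.

For each $j\le k_0$, collect the $j$th outputs into a block of $N$ copies. Their labels form vectors $x_B,x_C,z\in\mathbb F_2^N$, each of weight at most $\kappa N$. Every party measures the code stabilizers on its own qubits. Comparing the outcomes gives $H_Zx_B$, $H_Zx_C$ and $H_Xz$. Bob corrects $x_B$, Charlie corrects $x_C$, and Alice corrects $z$. The residual errors are products of measured stabilizers, so they act as scalars. The state is therefore the one that these measurements produce from $N$ perfect copies.

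To identify it, choose a basis adapted to $\operatorname{rowspace}H_X\subseteq\ker H_Z\subseteq\mathbb F_2^N$ and apply Lemma 1(a). In this basis, the measurements are $X$ measurements of some copies and $Z$ measurements of others. The untouched copies are the logical qubits, and they are perfect.

The yield is at least $0.1201\times0.9995>0.120$. The inner protocol has constant size and the outer checks have bounded weight and degree, which gives the stated depth, rounds and time. ∎

Each party can invert its encoding circuit locally if physical GHZ states are wanted. That step is not included in the depth and time bounds.

### 5.4 A Protocol for Arbitrary $\ell$

A simpler adaptive step, modelled on [9], improves on hashing for any number of parties. Put $\theta=2q(1-q)$ and $\gamma=(1-q)^2/(1-\theta)$.

**Theorem 7.** Let $\ell\ge3$ and $p>0$, and suppose $R_{\rm hash}>0$. Then
$$R_\ell(p)\ge R_{\rm hash}+\frac12\sum_{t=0}^m\binom mt\theta^t(1-\theta)^{m-t}\max\Big\{0,\ \frac{t+(m-t)h(\gamma)}{m}-2^{-t}\gamma^{m-t}\nu\Big\}>R_{\rm hash}.$$

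*Proof.* Group the copies in twos, with amplitudes $x'$ and $x''$. Learn $x'+x''$ by applying a CNOT, using Lemma 2(a), and undoing the CNOT. The price is at most $h(\theta)$. Sort the groups by the Hamming weight $t$ of this sum, which is binomial with parameters $m$ and $\theta$.

Given the sum, the bits of $x'$ are independent. They are uniform in the $t$ places where the sum is $1$, and vanish with probability $\gamma$ elsewhere. For each $t$ there are two options.

1. Learn $x'$. Take $Y$ to be the sum. By Lemma 2(a) and symmetry among the recipients, the price is at most $[t+(m-t)h(\gamma)]/m$.
2. Measure the first copy in the $Z$ basis. This reveals $x'$ at no price, but consumes that copy.

Afterwards all amplitudes are known. Discard the surviving copies with nonzero amplitude and learn the phases of the others, gaining $\nu$ per copy.

If option 1 is always used, the gain per group is
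$$2(1-q)^m\nu-h(\theta)-\theta-(1-\theta)h(\gamma)=2R_{\rm hash},$$
because the chain rule gives $2h(q)=h(\theta)+\theta+(1-\theta)h(\gamma)$.

Switching to option 2 saves the price of option 1. It loses $\nu$ times the conditional probability that $x'=0$, which is $2^{-t}\gamma^{m-t}$. Choose the better option for each $t$ and apply Lemma 3, whose hypothesis holds because $R_{\rm hash}>0$. The term $t=m$ is positive since $2^{-m}\nu<1$. ∎

**Remark 8.** Dephasing all qubits makes the noisy state separable and raises its entropy by $1-H(z|x)$. The relative entropy bound on distillable entanglement [18] therefore gives
$$R_\ell(p)\le(1-q)^m\nu=R_{\rm hash}+h(q).$$
At fixed $p>0$ this tends to zero as $\ell$ grows, whereas encoding before the noise has a rate independent of $\ell$. So the two tasks differ. At fixed positive yield, the bound forces $q=O(1/\ell)$, and no protocol can exceed hashing by more than $O(\log\ell/\ell)$. Large gains over hashing are thus possible only for few parties.

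## 6 Conclusion and Future Work

We proved that three-qubit GHZ states can be purified at a yield above $0.120$ for depolarizing probabilities up to $15\%$, acting only after the noise. This lowers the input fidelity threshold of [1] from $0.7974$ to at most $0.7225$, at the cost of two-way communication. The yield is compatible with QLDPC codes and linear-time decoding, and hashing is strictly suboptimal for every number of parties.

We do not claim that Algorithm 1 is optimal. Deeper decision trees may improve it, as they do for Bell pairs [12]. The inner block length in Theorem 6 is a large constant, so good finite-length versions remain open, as does the effect of noisy local operations.
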